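\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,lmodern,microtype}
\usepackage[margin=1.2in]{geometry}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lo}{\underline{V}}
\newcommand{\hi}{\overline{V}}
\newcommand{\QED}{\hfill {\it Q.E.D.}}

\begin{document}

\title{\textbf{Mechanism Design with Twofold Preferences:\\ Ascending Prices and Votes}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the finite mechanisms in which truthful reporting is dominant for agents with twofold multiprior preferences. The result holds for indivisible allocations, on any open convex domain of valuations, and for any full-dimensional sets of priors, however small. Every such mechanism is \emph{ascending}: it asks agents what they demand at rising prices, and guarantees them in every state the options they pass over. Beliefs enter only through an inequality at a bounded number of moves, which we call \emph{votes}. It follows that an arbitrarily small failure of contingent reasoning forces obvious strategy-proofness in standard auctions of a single service, and costs a factor of order $\min\{m,n\}$ in worst-case welfare when $m$ objects are sold to $n$ bidders. In public decisions with normal values, no mechanism does asymptotically better than a majority vote between two alternatives, even when transfers and further alternatives are available.
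\end{abstract}

\section{Introduction}

People often fail to play a dominant strategy when recognizing it requires a state-by-state comparison. \citet{li} asked which mechanisms remain reliable for such agents, and proposed \emph{obvious strategy-proofness}: at the point where a deviation departs from truthful play, the worst outcome of the truth must be at least as good as the best outcome of the deviation. The criterion has sharp implications. It singles out clock auctions, and it excludes sealed bids and majority voting. It is also extreme, because it lets any state decide the comparison, however unlikely the agent thinks that state is. One would like to know which of its lessons are due to the failure of contingent reasoning, and which to the extreme beliefs.

The \emph{twofold multiprior preferences} of \citet*{emnpv} separate the two. An agent with these preferences evaluates truthful play, $f$, and a deviation, $g$, one at a time. Truthful play is compelling for her when
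\[
 \min_{\mu\in C}\int u(f)\,\mathrm{d}\mu\ \ge\ \max_{\mu\in D}\int u(g)\,\mathrm{d}\mu .
\]
If $C$ and $D$ consist of the same single prior, this is Bayesian incentive compatibility. If they contain all priors, it is Li's criterion. \citeauthor{emnpv} axiomatize the preferences and describe the undominated bids in a sealed-bid auction. They do not take up the question of what a designer can achieve between the two extremes.

This paper answers that question for beliefs that are \emph{ambiguous}, in the sense that the lower and upper evaluations of every uncertain payoff differ. An arbitrarily small neighborhood of a prior is an example. We find that the mechanism must work like an ascending auction. Each move of an agent is in effect a report of what she demands at the current prices. Prices may later rise, but she must end up, \emph{in every state}, at least as well off as with any option she passed over. Thus an inequality between expectations, as close as we like to the Bayesian one, yields a worst-case guarantee.

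Beliefs matter at only one kind of move. At a \emph{vote}, the agent takes sides between two outcomes, neither of which she can secure. Theorem~\ref{thm:main} states that truthful reporting is dominant if and only if the mechanism is ascending and, at every vote, the lower probabilities that the two sides get their way add up to at least one. At all other moves the truth is obviously dominant. The theorem allows multidimensional valuations, imperfect information and any constraints on allocations and payments.

We draw three consequences. First, when a single service is sold, with voluntary participation and no subsidies, twofold strategy-proofness \emph{is} obvious strategy-proofness. The case for clock auctions therefore does not rest on extreme beliefs. Second, when $m$ objects are sold to $n$ additive or unit-demand bidders, no mechanism guarantees more than a share $3/\min\{m,n\}$ of maximal welfare, whatever payments it uses. Third, in public decisions the size of the sets of priors matters a great deal. For normal values we determine the order of optimal welfare at every level of ambiguity. When ambiguity is small, a majority vote between two alternatives named in advance is asymptotically optimal.

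\subsection{Related Literature}

The closest structural results concern obvious strategy-proofness. \citet{li} obtains personal-clock auctions in binary allocation problems, \citet{pt} obtain millipede games in rich environments without transfers, and \citet{fpv} obtain two-way greedy algorithms. The idea that an agent who passes must be protected against losing what she could have clinched comes from these papers. In them, a comparison of worst and best outcomes is the hypothesis. Our task is to derive such a comparison from a hypothesis about expectations, and to find the moves at which it can fail. A different way to relax obvious dominance is to let the agent reason contingently on a partition of the states \citep[see][]{crd}.

Closest in spirit is \citet{lrs}. They show, for Bewley preferences with overlapping sets of priors, that a small amount of ambiguity can turn interim into ex post incentive compatibility. We owe to them the idea that neighboring types convert slight ambiguity into state-by-state restrictions; see also \citet{jmm}. For twofold preferences, ex post incentive compatibility is not sufficient, as the sealed-bid auction shows. Nor is it necessary, since a vote need only help the voter on average. Our sufficiency proof adapts the argument along line segments of \citet{carroll}.

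\citet{afsh} show that obviously strategy-proof auctions of a single service, with voluntary participation and no subsidies, can be forced to lose a factor of order $\log n/\log\log n$ in welfare. \citet{zhang} shows that subsidies reduce this loss substantially. For additive and unit-demand bidders, \citet{ron} proves that deterministic obviously strategy-proof mechanisms lose a factor $\min\{m,n\}$, again under voluntary participation and no subsidies. Theorem~\ref{thm:objects} gives up a factor of three, removes both restrictions on payments, and replaces obvious dominance by arbitrary ambiguous beliefs. Like her proof, ours uses valuations of widely separated magnitudes. Finally, \citet{bg} show that obvious dominance rules out majority voting, while \citet{dk} justify voting between two alternatives by the cost of the transfers that other strategy-proof rules need. In our Theorem~\ref{thm:public} transfers are free.

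\section{Model and Solution Concept}\label{sec:model}

There are $n$ agents. The valuation of agent $i$ is a point $\theta$ in a non-empty open convex subset $\Theta_i$ of a Euclidean space. An \emph{outcome} for her is a pair $z=(x,t)$, where the \emph{allocation} $x$ belongs to a finite subset $X_i$ of the same space and $t\in\R$ is a payment. Her utility is $u(\theta,z)=\theta\cdot x-t$.

We assume that allocations are \emph{indivisible}, in the sense that no three points of $X_i$ are collinear. This holds whenever $X_i$ consists of zero--one vectors. The model therefore covers a single service and additive or unit-demand bidders. With one coordinate for each non-empty bundle, or for each alternative, it also covers monotone, submodular and subadditive valuations, and public decisions. A problem without money is one in which the designer must set all payments to zero.

A \emph{mechanism} is a finite extensive game form with perfect recall and no chance moves, together with a pure strategy $\sigma_i(\theta)$, called truthful, for each type $\theta$ of each agent $i$. Terminal histories assign an outcome to every agent. By a \emph{type} we mean a point of $\Theta_i$ at which no two of agent $i$'s outcomes in the game form have equal utility. This convention discards finitely many hyperplanes and spares us tie-breaking. We consider only those histories, information sets and actions that occur at some profile of types.

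\subsection{Twofold Strategy-Proofness}

Fix an agent $i$. A \emph{state} $\omega$ is a profile of truthful strategies of the other agents, so there are finitely many states. We write $z(\theta,\omega)$ for her outcome when she plays $\sigma_i(\theta)$ in state $\omega$. By perfect recall, the pairs $(\theta,\omega)$ that reach one of her information sets $I$ form a product $T_I\times\Omega_I$.

At $I$ she has two closed convex sets of priors $C_I,D_I\subseteq\Delta(\Omega_I)$ with $C_I\cap D_I\neq\emptyset$. For a payoff vector $\xi\in\R^{\Omega_I}$, let
\[
 \lo_I(\xi)=\min_{\mu\in C_I}\int\xi\,\mathrm{d}\mu
 \quad\text{and}\quad
 \hi_I(\xi)=\max_{\mu\in D_I}\int\xi\,\mathrm{d}\mu .
\]

\begin{definition}\label{def:sp}
A mechanism is \emph{twofold strategy-proof} if, for every agent, each of her information sets $I$, and all types $\theta,\theta'\in T_I$ that act differently at $I$,
\begin{equation}\label{eq:ic}
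 \lo_I\bigl(u(\theta,z(\theta,\cdot))\bigr)\ \ge\ \hi_I\bigl(u(\theta,z(\theta',\cdot))\bigr).
\end{equation}
It is \emph{obviously strategy-proof} if this holds with $C_I=D_I=\Delta(\Omega_I)$ at every $I$.
\end{definition}

\begin{definition}
Beliefs are \emph{ambiguous} if $\lo_I(\xi)<\hi_I(\xi)$ for every $I$ and every non-constant $\xi\in\R^{\Omega_I}$.
\end{definition}

Beliefs are ambiguous whenever each $C_I\cap D_I$ has non-empty interior in $\Delta(\Omega_I)$. The leading example is \emph{$\eps$-contamination}, where $C_I=D_I=(1-\eps)\mu_I+\eps\Delta(\Omega_I)$ for a prior $\mu_I$ and some $\eps\in(0,1]$.

\subsection{Discussion}

Definition~\ref{def:sp} formalizes a suggestion of \citet{emnpv}, that the recommended strategy should prevail even when a deviation is the status quo. As in \citet{li}, the inequality is weak and is imposed where the two strategies diverge. We assume no relation between beliefs at different information sets, so the results do not depend on a theory of updating.

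The deviations in \eqref{eq:ic} are misreports: the agent behaves like some other type. Allowing all continuation strategies gives a stronger requirement, under which our necessary conditions and welfare bounds remain valid. By Corollary~\ref{cor:osp} below, the two requirements can differ only at votes. They coincide when each agent moves once, as in the voting mechanisms of Section~\ref{sec:public}.

Like other notions of dominance, Definition~\ref{def:sp} applies to all types, including those who are nearly indifferent between two reports. This is essential to our argument. We do not study a designer who is willing to let some types make mistakes.

\subsection{An Illustration in Auctions and Elections}

Consider a sealed-bid second-price auction with bids in $\{0,\dots,\bar b\}$. The state is the rival's bid, ties favor our bidder, and her beliefs are an $\eps$-contamination of $\mu$. If her value is $\theta\in(b,b+1)$, where $1\le b<\bar b$, she should bid $b$. Comparing this bid with $b-1$, inequality \eqref{eq:ic} reads
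\[
 (1-\eps)(\theta-b)\mu(b)\ \ge\ \eps\theta .
\]
For every $\eps>0$ it fails when $\theta$ is close to $b$. The gain from the truth vanishes there, but the uncertainty in her payoff does not. In an ascending auction, by contrast, a bidder whose value equals the current price gets zero whether she stays or quits.

Now consider a majority vote between two alternatives, with at least three voters. An indifferent voter again faces no uncertainty about her payoff. For the other voters, both the gain and the uncertainty are proportional to the intensity of preference, and \eqref{eq:ic} says that the probability of being pivotal is at least $\eps/(1-\eps)$. Majority voting thus survives a small amount of ambiguity, although it is not obviously strategy-proof. The next section shows that every twofold strategy-proof mechanism is assembled from these two kinds of moves.

\section{Characterization Theorem}\label{sec:main}

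We first attach a menu to each information set $I$ of an agent, proceeding forward through the game. Let $G_I$ be the set of outcomes she has declined before $I$, which is empty at her first move. Her \emph{menu} consists of these outcomes and of those that can still occur:
\[
 M_I=G_I\cup\{z(\theta,\omega):\theta\in T_I,\ \omega\in\Omega_I\}.
\]
The \emph{demand} $d_I(\theta)$ of a type $\theta$ is her best element of $M_I$. A type $\theta\in T_I$ \emph{declines} the outcome $a$ at $I$ if $a=d_I(\theta')$ for some $\theta'\in T_I$ that acts differently from $\theta$ at $I$.

Call the lowest payment with which an allocation appears on the menu its price. Menus shrink along every play, so prices rise, and the price of a declined outcome stays fixed. So far this is only bookkeeping, and it applies to any mechanism. The next definition requires the prices to be honored.

\begin{definition}\label{def:asc}
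A mechanism is \emph{ascending} if, at every information set $I$, every type $\theta\in T_I$
\begin{enumerate}[\rm i)]
\item receives her demand $d_I(\theta)$ in some state of $\Omega_I$; and
\item receives, in every state of $\Omega_I$, an outcome at least as good as each outcome she declines at $I$.
\end{enumerate}
\end{definition}

The definition makes no reference to beliefs. It implies that, until her outcome is settled, an agent is asked only about her demand.

\begin{lemma}\label{lem:events}
In an ascending mechanism, all types in $T_I$ with demand $a$ receive $a$ in the same set of states $E_I(a)\subseteq\Omega_I$. If $E_I(a)\neq\Omega_I$, then $a\notin G_I$, and all types with demand $a$ belong to $T_I$ and take the same action at $I$.
\end{lemma}

We call a demand $a$ \emph{risky} at $I$ if $E_I(a)\ne\Omega_I$. An ascending mechanism can now be read as follows. The designer posts prices. An agent whose demand is not risky obtains it. The risky demands are divided into groups, and the agent names the group that contains hers. The prices of the other groups are then frozen. The designer may go on to raise the remaining prices, but the frozen options put a floor under the agent's payoff.

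\begin{definition}
Two risky demands $a$ and $b$ are \emph{contested} at $I$ if they lead to different actions and there is a point of $\Theta_i$ at which the best elements of $M_I$ are exactly $a$ and $b$. An information set with a contested pair is a \emph{vote}.
\end{definition}

The following is our main result.

\begin{theorem}\label{thm:main}
Let beliefs be ambiguous. A mechanism is twofold strategy-proof if and only if it is ascending and, for every information set $I$ and every ordered pair $(a,b)$ of demands contested at $I$,
\begin{equation}\label{eq:vote}
 \min_{\mu\in C_I}\mu\bigl(E_I(a)\bigr)+\min_{\mu\in D_I}\mu\bigl(E_I(b)\bigr)\ \ge\ 1 .
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:main}. The harder direction is necessity, which has three steps. At a valuation on the border between two actions, \eqref{eq:ic} holds in both directions. For twofold preferences this is possible only if both payoffs are certain. Hence the agent's payoff is continuous in her valuation in each state, and constant across states along every border. Next, we take a type who sometimes receives an outcome and move her toward the types who demand it. If she ever lost the outcome altogether, then just past that point she would choose the worse of two outcomes for sure over a chance of the better one. This gives (i), and it shows that the certain payoff on a border is the highest payoff on the menu. Finally, we carry this guarantee from the border to all other types along line segments, which gives (ii).

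The proof that the mechanism is ascending uses little about the functionals $\lo_I$ and $\hi_I$. They must be continuous, take values between the smallest and the largest payoff, and satisfy $\lo_I<\hi_I$ at non-constant payoffs. This conclusion therefore extends to other interval orders with these properties, and to beliefs that vary continuously with the agent's valuation.

Neither ambiguity nor indivisibility can be dropped. If $\lo_I(\xi)=\hi_I(\xi)$ for a non-constant $\xi$, a choice between the money gamble $\xi$ and its sure value satisfies \eqref{eq:ic} but is not ascending. For indivisibility, let $\Theta_i=(0,1)$. Offer half a unit at price $1/4$, or a gamble that gives one unit at price $1/2$ with probability in $[.6,.7]$, and otherwise nothing at no charge. Inequality \eqref{eq:ic} holds if exactly the types above $1/2$ gamble. Yet the lower types demand the empty allocation and never receive it.

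\section{Connections to Obvious Strategy-Proofness}

When $C_I=D_I=\Delta(\Omega_I)$, the left side of \eqref{eq:vote} is zero. Votes are therefore all that separates small sets of priors from the largest ones.

\begin{corollary}\label{cor:osp}
Consider a mechanism that is twofold strategy-proof under ambiguous beliefs. An information set $I$ satisfies \eqref{eq:ic} with $C_I=D_I=\Delta(\Omega_I)$ if and only if it is not a vote. Along any play, agent $i$ takes part in at most $|X_i|-1$ votes.
\end{corollary}

In the standard auction model there is no room for a vote. Let $X_i=\{0,1\}$ and let $\Theta_i$ be an interval, with any constraint on which agents can be served together. Call a mechanism an \emph{auction} if all payments and all utilities are non-negative at every profile of types.

\begin{corollary}\label{cor:auction}
Under any ambiguous beliefs, an auction is twofold strategy-proof if and only if it is obviously strategy-proof.
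\end{corollary}

Li's characterization by clock auctions, and the welfare loss found by \citet{afsh}, thus apply under $\eps$-contamination for every $\eps>0$.

\section{Welfare Consequences}

\subsection{An Application to Auctions of Several Objects}

There are $m$ objects, each of which can go to at most one bidder, and $\Theta_i=(1,H)^m$. Bidders are \emph{additive} if $X_i=\{0,1\}^m$. They have \emph{unit demand} if $X_i=\{0,e_1,\dots,e_m\}$, where $e_j$ is the $j$th unit vector. Welfare is the sum of the bidders' values for their allocations. In both cases the Vickrey auction maximizes welfare in dominant strategies.

\begin{theorem}\label{thm:objects}
Let bidders be additive, or let them have unit demand. For every $\rho>3/\min\{m,n\}$ there is an $H$ such that, under any ambiguous beliefs, every twofold strategy-proof mechanism attains less than a share $\rho$ of maximal welfare at some profile of types.
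\end{theorem}

The theorem places no restriction on payments. The designer may subsidize bidders, charge losers, or pay a falling compensation to those who wait. The bound is tight up to the factor three. An ascending auction for the right to take any allocation is obviously strategy-proof, and with fine increments it guarantees a share close to $1/\min\{m,n\}$ \citep{ron}.

\subsection{An Application to Public Decisions}\label{sec:public}

A group of $n\ge2$ agents must choose one of $m\ge2$ alternatives. Here $\Theta_i=\R^m$, $X_i=\{e_1,\dots,e_m\}$, and all agents receive the same allocation. Payments are unrestricted and do not count toward welfare. The values $\theta_{ia}$ are independent standard normal variables, and truthful strategies are measurable. First-best expected welfare is $\sqrt n$ times the expected maximum of $m$ standard normal variables. It equals $\sqrt{n/\pi}$ for $m=2$, and is about $\sqrt{2n\log m}$ for large $m$.

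Let $W(n,\eps)$ be the supremum of expected welfare over twofold strategy-proof mechanisms, when beliefs at each information set are the $\eps$-contamination of the true conditional distribution.

\begin{theorem}\label{thm:public}
The following hold, with constants that depend only on $m$.
\begin{enumerate}[\rm i)]
\item Under any ambiguous beliefs, the expected welfare of a twofold strategy-proof mechanism is at most $\sqrt{2n}/\pi+O(\log n)$. Under $\eps$-contamination with $\eps\le 1/(3\sqrt n)$, a majority vote between two fixed alternatives, without payments, is twofold strategy-proof and attains $\sqrt{2n}/\pi+O(1)$.
\item For all $\eps\in(0,1]$, $W(n,\eps)$ lies between two positive constant multiples of
\[
 \sqrt{k\log(n/k)},\qquad\text{where } k=\min\{\eps^{-2},\,n/2\}.
\]
\end{enumerate}
\end{theorem}

By part (i), no amount of money recovers the information about intensities that a vote discards, and additional alternatives bring no first-order gain. Part (ii) describes the passage from slight ambiguity to obvious dominance, where welfare is only of order $\sqrt{\log n}$. The order in (ii) is attained by a petition. One alternative carries a tax so high that the expected number of its supporters is of order $k$, and it is adopted if their number reaches a quota. The tax keeps each agent's chance of being pivotal large enough to satisfy \eqref{eq:vote}.

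\appendix
\section{Appendix: Omitted Proofs}

\subsection{Proof of Theorem \ref{thm:main}}\label{app:main}

We fix an agent and drop her index. Types are dense in $\Theta$, and a segment that starts at a type contains only finitely many points that are not types. Call a segment between two types \emph{regular} if no three outcomes are tied at any of its points. Three tied outcomes have distinct allocations, which are not collinear, so they are tied only on an affine subspace of codimension two. Hence, given a type $\theta$, the segment $[\theta,\eta]$ is regular for all $\eta\in\Theta$ outside finitely many hyperplanes.

We also use a consequence of perfect recall. If $\theta,\theta'\in T_I$ and $\omega\in\Omega_I$, then the two plays in state $\omega$ either coincide, or first differ at an information set $J$ of the agent that equals or follows $I$. In the second case $\omega\in\Omega_J\subseteq\Omega_I$.

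\begin{lemma}\label{lem:menus}
In any mechanism, if $J$ follows $I$ then $G_I\subseteq G_J\subseteq M_J\subseteq M_I$. Moreover, every type $\theta$ with $d_I(\theta)\notin G_I$ belongs to $T_I$.
\end{lemma}

\begin{proof}
Let $J$ immediately follow $I$. Outcomes declined at $I$ belong to $M_I$, and $T_J\times\Omega_J\subseteq T_I\times\Omega_I$. This gives the inclusions. The second assertion holds at a first move, where $T_I$ contains all types. Suppose it holds at $I$, and let $d_J(\theta)\notin G_J$. Then $d_I(\theta)\notin G_J$, because $G_J\subseteq M_J\subseteq M_I$. So $\theta\in T_I$. She also takes the action that leads to $J$, since otherwise that action would decline $d_I(\theta)$. Hence $\theta\in T_J$.
\end{proof}

For an action $\alpha$ at an information set $I$ of an ascending mechanism, let $K_\alpha$ be the set of risky demands that lead to $\alpha$, and let
\[
 F_\alpha=\{d_I(\eta):\eta\text{ is a type}\}\setminus K_\alpha .
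\]
In this definition $\eta$ need not belong to $T_I$.

\begin{lemma}\label{lem:floor}
In an ascending mechanism, let $\theta\in T_I$ and $\omega\in\Omega_I$.
\begin{enumerate}[\rm (a)]
\item If some $\theta'\in T_I$ receives her demand $a$ in state $\omega$, then $u(\theta,z(\theta,\omega))\ge u(\theta,a)$.
\item If $\theta$ chooses $\alpha$, then $u(\theta,z(\theta,\omega))\ge u(\theta,c)$ for all $c\in F_\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemmas \ref{lem:events} and \ref{lem:floor}]
Part (a) is trivial if the plays of $\theta$ and $\theta'$ in state $\omega$ coincide. Otherwise they first differ at some $J$. Since $a=z(\theta',\omega)\in M_J\subseteq M_I$, we have $d_J(\theta')=a$. So $\theta$ declines $a$ at $J$, and Definition~\ref{def:asc}(ii) applies.

Applied to two types with the same demand, (a) shows that $E_I(a)$ is well defined. A type in $T_I$ whose demand lies in $G_I$ receives it in every state of $\Omega_I$, by (ii) at the move where she declined it. So a risky demand is not in $G_I$, and Lemma~\ref{lem:menus} places all its types in $T_I$. If two of them acted differently, each would decline her own demand and receive it in every state. This proves Lemma~\ref{lem:events}.

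For (b), let $c=d_I(\eta)\in F_\alpha$. If $c\in G_I$, then $\theta$ declined it earlier. Otherwise $\eta\in T_I$. If $c$ is not risky, use (a). If $c$ is risky, then $\eta$ does not choose $\alpha$, so $\theta$ declines $c$ at $I$.
\end{proof}

\subsubsection{Sufficiency}

Let the mechanism be ascending, and let \eqref{eq:vote} hold at $I$. Let $\theta,\theta'\in T_I$ choose actions $\alpha\ne\alpha'$. For $\omega\in\Omega_I$, write $f(\omega)=u(\theta,z(\theta,\omega))$ and $g(\omega)=u(\theta,z(\theta',\omega))$. Choose a type $\theta''\neq\theta$ near $\theta'$ that ranks all outcomes as $\theta'$ does, such that $[\theta,\theta'']$ is regular.

Suppose that $c$ is a best element of $M_I$ at a point $\eta\ne\theta''$ of this segment. We claim that
\begin{equation}\label{eq:cross}
 u(\theta',z(\theta',\omega))\ge u(\theta',c)\quad\Longrightarrow\quad g(\omega)\le u(\theta,c).
\end{equation}
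Indeed, the affine function $u(\cdot,z(\theta',\omega))-u(\cdot,c)$ is non-negative at $\theta''$ and non-positive at $\eta$. So it is non-positive at $\theta$.

Suppose first that some type on the segment has a demand $c\notin K_\alpha\cup K_{\alpha'}$. Nearby types have the same demand, so we may take this type to differ from $\theta''$. Since $c\in F_\alpha\cap F_{\alpha'}$, Lemma~\ref{lem:floor}(b) and \eqref{eq:cross} give $\min f\ge u(\theta,c)\ge\max g$. This implies \eqref{eq:ic}.

Otherwise all demands along the segment lie in $K_\alpha\cup K_{\alpha'}$. They start in $K_\alpha$ and end in $K_{\alpha'}$. So at some interior point the demand switches from some $a\in K_\alpha$ to some $b\in K_{\alpha'}$. By regularity, $a$ and $b$ are contested. Their utility difference is affine, so $\delta=u(\theta,a)-u(\theta,b)>0$.

By Lemma~\ref{lem:floor}, type $\theta$ always does as well as with $b$, and on $E_I(a)$ she does as well as with $a$. Likewise $\theta'$ always does as well as with $a$, and on $E_I(b)$ she does as well as with $b$. Applying \eqref{eq:cross} with $c=a$ and with $c=b$, we obtain
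\[
 f\ \ge\ u(\theta,b)+\delta\1_{E_I(a)}
 \qquad\text{and}\qquad
 g\ \le\ u(\theta,b)+\delta\bigl(1-\1_{E_I(b)}\bigr).
\]
Now \eqref{eq:vote} yields $\lo_I(f)\ge\hi_I(g)$. \QED

\subsubsection{Necessity}

Let the mechanism be twofold strategy-proof. For a truthful strategy $s$, write $z(s,\omega)$ for its outcome, and let $P_s$ be the closure in $\Theta$ of the set of types that use $s$. These finitely many sets cover $\Theta$.

\begin{lemma}\label{lem:sure}
Let $s$ and $s'$ be used by types in $T_I$ and prescribe different actions at $I$. If $\theta\in P_s\cap P_{s'}$, then $u(\theta,z(s,\cdot))$ and $u(\theta,z(s',\cdot))$ are constant on $\Omega_I$, with the same value.
\end{lemma}

\begin{proof}
Call the two vectors $f$ and $g$. Taking limits in \eqref{eq:ic} from both sides gives
\[
 \lo_I(f)\ge\hi_I(g)\ge\lo_I(g)\ge\hi_I(f)\ge\lo_I(f).
\]
All these numbers are equal. Since beliefs are ambiguous, $f$ and $g$ are constant.
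\end{proof}

By the lemma, the formula $U(\theta,\omega)=u(\theta,z(s,\omega))$ for $\theta\in P_s$ does not depend on the choice of $s$. It defines a function $U(\cdot,\omega)$ that is continuous on each $P_s$, and hence on $\Theta$.

We verify Definition~\ref{def:asc} by induction along the agent's information sets. Fix $I$, and suppose that (ii) holds at all preceding information sets. Then
\begin{equation}\label{eq:ih}
 U(\theta,\omega)\ge u(\theta,c)\quad\text{for all }\theta\in T_I,\ \omega\in\Omega_I,\ c\in G_I .
\end{equation}
In particular, a type in $T_I$ whose demand is in $G_I$ receives it in every state of $\Omega_I$.

Let $Q_a$ be the set of points at which $a$ is the unique best element of $M_I$. It is open and convex. Let $A$ be the set of $a\in M_I\setminus G_I$ with $Q_a\ne\emptyset$. By Lemma~\ref{lem:menus}, for $a\in A$ all types in $Q_a$ belong to $T_I$.

\begin{claim}\label{cl:event}
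For each $a\in A$ there is a set $E(a)\subseteq\Omega_I$ such that, at all points $\theta\in Q_a$, we have $U(\theta,\omega)=u(\theta,a)$ for $\omega\in E(a)$, and $U(\theta,\omega)<u(\theta,a)$ for $\omega\in\Omega_I\setminus E(a)$.
\end{claim}

\begin{proof}
Fix $\omega\in\Omega_I$. Consider the points of $Q_a$ where $U(\theta,\omega)=u(\theta,a)$, and those where $U(\theta,\omega)\le u(\theta,z)$ for some $z\in M_I\setminus\{a\}$. These two sets are disjoint and closed in $Q_a$. Together they contain all types in $Q_a$, so they cover it. As $Q_a$ is connected, one of them is empty.
\end{proof}

\begin{claim}\label{cl:hope}
For each $a\in A$, the set $E(a)$ is non-empty. Hence (i) holds at $I$.
\end{claim}

\begin{proof}
Suppose that $E(a)=\emptyset$. Since $a\notin G_I$, some $\theta_0\in T_I$ receives $a$ in a state of $\Omega_I$. Choose a type $\eta\in Q_a$ such that $[\theta_0,\eta]$ is regular. Both endpoints strictly prefer $a$ to every element of $G_I$; for $\theta_0$ this follows from \eqref{eq:ih}. So all types on the segment do, and they belong to $T_I$ by Lemma~\ref{lem:menus}.

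Consider the types on the segment who receive $a$ in some state of $\Omega_I$. Let $\theta^*$ be the point of their closure nearest to $\eta$. We have $\theta^*\ne\eta$, because $Q_a$ is open and $E(a)=\emptyset$. Choose a strategy $s$ used by such types, with $\theta^*\in P_s$. Choose also a strategy $s'$ used by types that approach $\theta^*$ along the segment from the side of $\eta$, and let $\theta'\ne\theta^*$ be one of them. Then $s'$ never yields $a$ on $\Omega_I$.

Take $\omega\in\Omega_I$ with $z(s,\omega)=a$, and put $b=z(s',\omega)$. The two plays first differ at some $J$, with $\omega\in\Omega_J\subseteq\Omega_I$. By Lemma~\ref{lem:sure}, all outcomes of $s$ and $s'$ on $\Omega_J$ are tied at $\theta^*$. By regularity they belong to $\{a,b\}$. Thus $s'$ yields $b$ throughout $\Omega_J$.

The difference $u(\cdot,a)-u(\cdot,b)$ is zero at $\theta^*$ and positive at $\eta$, so it is positive at $\theta'$. Therefore the vector $g=u(\theta',z(s,\cdot))$ is at least $u(\theta',b)$ on $\Omega_J$, and is strictly larger at $\omega$. If $g$ is constant, then $\hi_J(g)>u(\theta',b)$. If it is not, then $\hi_J(g)>\lo_J(g)\ge u(\theta',b)$. In both cases \eqref{eq:ic} fails for $\theta'$ at $J$.
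\end{proof}

\begin{claim}\label{cl:pool}
If $a\in A$ and $E(a)\ne\Omega_I$, then all types in $Q_a$ take the same action at $I$.
\end{claim}

\begin{proof}
Otherwise, since $Q_a$ is connected, some point $\theta\in Q_a$ is a limit of types who take one action and also of types who take another. By Lemma~\ref{lem:sure}, $U(\theta,\cdot)$ is constant on $\Omega_I$. This contradicts Claims~\ref{cl:event} and~\ref{cl:hope}.
\end{proof}

\begin{claim}\label{cl:floor}
Condition (ii) holds at $I$.
\end{claim}

\begin{proof}
Let $\theta\in T_I$ choose $\alpha$, let $\eta\in T_I$ choose another action, and put $b=d_I(\eta)$. Let $K$ be the set of $a\in A$ such that $E(a)\ne\Omega_I$ and the types in $Q_a$ choose $\alpha$. If $d_I(\theta)\notin K$, then $\theta$ receives her demand in every state of $\Omega_I$, and we are done. So assume that $d_I(\theta)\in K$, and note that $b\notin K$.

Put $\theta_\lambda=(1-\lambda)\theta+\lambda\eta$. Let $\theta^*=\theta_{\lambda^*}$, with $0<\lambda^*<1$, be the first point at which the demand switches to some $c\notin K$. All types before $\theta^*$ belong to $T_I$ and choose $\alpha$. We show that
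\begin{equation}\label{eq:border}
 U(\theta^*,\omega)\ \ge\ u(\theta^*,c)\ \ge\ u(\theta^*,b)\quad\text{for all }\omega\in\Omega_I .
\end{equation}
The second inequality holds because $c$ is a best element of $M_I$ at $\theta^*$. If $c\in G_I$, the first follows from \eqref{eq:ih} and continuity. If $c\in A$, continuity gives $U(\theta^*,\omega)=u(\theta^*,c)$ on the non-empty set $E(c)$, which is enough when $E(c)=\Omega_I$. In the remaining case the types in $Q_c$ choose an action other than $\alpha$, so $U(\theta^*,\cdot)$ is constant on $\Omega_I$ by Lemma~\ref{lem:sure}. This proves \eqref{eq:border}.

Now fix $\omega\in\Omega_I$, and consider the continuous function
\[
 \psi(\lambda)=\frac{U(\theta_\lambda,\omega)-u(\theta_\lambda,b)}{1-\lambda},\qquad 0\le\lambda\le\lambda^* .
\]
On an interval consisting of types, the outcome $z=z(\theta_\lambda,\omega)\in M_I$ is constant, because $U$ is continuous and there are no ties. On such an interval
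\[
 \psi(\lambda)=u(\theta,z)-u(\theta,b)+\frac{\lambda}{1-\lambda}\bigl[u(\eta,z)-u(\eta,b)\bigr].
\]
The bracket is non-positive, since $b$ is the demand of $\eta$. So $\psi$ is non-increasing, and $\psi(0)\ge\psi(\lambda^*)\ge0$. That is, $U(\theta,\omega)\ge u(\theta,b)$.
\end{proof}

This completes the induction, so the mechanism is ascending. It remains to prove \eqref{eq:vote}. Let $a$ and $b$ be contested at $I$. Near a point where they are the only best elements of $M_I$, there is a type $\theta$ who ranks $a$ first and $b$ second, and a type $\theta'$ who ranks $b$ first and $a$ second. By Lemma~\ref{lem:events}, both belong to $T_I$, and they act differently. By (ii), $\theta$ receives $a$ on $E_I(a)$ and $b$ elsewhere, while $\theta'$ receives $b$ on $E_I(b)$ and $a$ elsewhere. Subtract $u(\theta,b)$ from both sides of \eqref{eq:ic} and divide by $u(\theta,a)-u(\theta,b)$. The result is
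\[
 \min_{\mu\in C_I}\mu(E_I(a))\ \ge\ \max_{\mu\in D_I}\bigl[1-\mu(E_I(b))\bigr],
\]
which is \eqref{eq:vote}. \QED

\subsection{Other Proofs}

\subsubsection{Proof of Corollaries \ref{cor:osp} and \ref{cor:auction}}

The mechanism in Corollary~\ref{cor:osp} is ascending. For an ascending mechanism, the sufficiency proof and the last paragraph above show that \eqref{eq:ic} and \eqref{eq:vote} are equivalent at each information set separately. With $C_I=D_I=\Delta(\Omega_I)$, condition \eqref{eq:vote} holds exactly when there is no contested pair.

A declined outcome remains the cheapest outcome with its allocation on all later menus. Any later demand with that allocation is therefore the declined outcome itself, and is not risky. So every vote involves two allocations that have not yet been declined, and at least one of them is declined there. A play with $r\geq1$ votes thus requires $r+1\le|X_i|$.

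In an auction, an agent who is not served pays zero. A type who demands $(0,0)$ receives it in every state, since anything else on her menu has negative utility. Hence there is at most one risky demand, and there are no votes. Conversely, obvious strategy-proofness implies \eqref{eq:ic} for all beliefs. \QED

\subsubsection{A Lemma on Histories}

Fix an ascending mechanism and a history $h$. A profile reaches $h$ if and only if each agent's type is \emph{consistent} with her own moves before $h$. If the last of these moves for agent $i$ was $\alpha$ at $I$, put $M_i(h)=M_I$, $K_i(h)=K_\alpha$ and $F_i(h)=F_\alpha$. If she has not moved, let $M_i(h)$ consist of all her outcomes, and put $F_i(h)=\emptyset$. The \emph{favorite} of a type at $h$ is her best element of $M_i(h)$. She is \emph{active} at $h$ if her favorite is not in $F_i(h)$. Distinct favorites have distinct allocations, so $|F_i(h)|\le|X_i|$.

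\begin{lemma}\label{lem:hist}
The following hold for every agent $i$.
\begin{enumerate}[\rm (a)]
\item Along a play, $M_i$ shrinks and $F_i$ grows. A type that is active at $h$ is consistent with $h$, and is active at all earlier histories.
\item At every profile that reaches $h$, her outcome lies in $M_i(h)$ and is at least as good for her as every element of $F_i(h)$.
\item Suppose that she has moved, and fix types of the others consistent with $h$. Active types with the same favorite either all receive it, or none does.
\item A segment from an active to an inactive type contains a point $\theta^*$, and an active type $\theta$ before it, with the following property. At every profile that reaches $h$ in which her type is $\theta$, her outcome is a best element of $M_i(h)$ at $\theta^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Menus shrink by Lemma~\ref{lem:menus}. Let $J$ immediately follow the action $\alpha$ at $I$, and let $c=d_I(\eta)\in F_\alpha$. Either $c\in G_J$, or else $\eta\in T_I$ chooses $\alpha$ and $c$ is not risky at $I$. In both cases $c\in M_J$, so $c=d_J(\eta)$, and $c$ is not risky at $J$. Hence $F_i$ grows. Since $F_i\subseteq M_i$, an inactive type keeps her favorite and stays inactive. Active types are consistent by Lemma~\ref{lem:events}. This proves (a). Parts (b) and (c) follow from Lemmas~\ref{lem:floor}(b) and~\ref{lem:events}.

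For (d), let $\theta^*$ be the first point of the segment at which some $c\in F_i(h)$ is a best element of $M_i(h)$. The types before it are active. Take one, $\theta$, close enough to share all strict preferences of $\theta^*$. By (b) her outcome is at least as good as $c$ at $\theta$, and hence also at $\theta^*$.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:objects}}

Put $k=\min\{m,n\}$ and $N=2^{6m+1}+1$. Choose $y_0\ge2m$ with $2m+3y_0<\rho ky_0$. Choose $\kappa>\max\{20,(n+1)/\rho\}$, put $y_r=\kappa^ry_0$, and let $H>2+2y_{N+1}$. Suppose that a twofold strategy-proof mechanism attains a share $\rho$ at every profile. It is ascending by Theorem~\ref{thm:main}.

Choose $\zeta\in(1,2)^m$ such that $\zeta$, all the points $v_j^r=\zeta+y_re_j$ for $0\le r\le N+1$, and all the points $v_i^0+y_1e_j$ are types of every bidder. The term $\zeta$ contributes at most $2m$ to welfare. We use the welfare guarantee in the following form.
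\begin{itemize}
\item[$(*)$] Let $r\ge1$. Suppose that one bidder has type $v_j^r$, or that $r=1$ and she has type $v_i^0+y_1e_j$. Suppose that every other bidder's type exceeds $\zeta$ by a non-negative vector with sum at most $y_{r-1}$. Then the first bidder receives object $j$.
\end{itemize}
Otherwise welfare would be at most $2m+ny_{r-1}<\rho y_r$.

In the \emph{base profile}, each bidder $i\le k$ has type $v_i^0$ and the others have type $\zeta$. All histories below lie on its play, and bidders have their base types unless we say otherwise. Call bidder $i\le k$ a \emph{winner} if she receives object $i$ at this profile. By the choice of $y_0$, there are at least four winners.

Say that a winner $i$ is \emph{assured} at a history if she receives object $i$ at every profile that reaches it in which her type is $v_i^0$. Let $\bar h$ be the first history at which some winner is assured. Relabel so that this winner is bidder $1$, and bidders $2,3,4$ are also winners.

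\begin{claim}\label{cl:up}
Let $i\in\{2,3,4\}$. The favorite $a_i$ of $v_i^0$ at $\bar h$ contains object $i$. She receives $a_i$ at every profile that reaches $\bar h$ in which bidders $1$ and $i$ have their base types. All her types $v_i^r$ are active at $\bar h$.
\end{claim}

\begin{proof}
Type $v_i^0$ is active at $\bar h$. Otherwise, by Lemma~\ref{lem:floor}(b), she would already have been assured at her last move before $\bar h$. Type $v_i^0+y_1e_1$ is not consistent with $\bar h$, by $(*)$ and because bidder $1$ is assured. So this type is inactive.

Apply Lemma~\ref{lem:hist}(d) to the segment between the two types. Fix types of the others consistent with $\bar h$, with bidder $1$ at her base type. The outcome of $\theta$ omits object $1$ and is best at $\theta^*$. The types $\theta$ and $v_i^0$ differ from $\theta^*$ only by a lower value for object $1$, so this outcome is the favorite of both. By Lemma~\ref{lem:hist}(c), $v_i^0$ receives it too. At the base profile, this shows that $a_i$ contains object $i$. Raising the value of object $i$ therefore leaves the favorite unchanged.
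\end{proof}

Let $i\ne j$ be in $\{2,3,4\}$, let $1\le r\le N$, and consider type $v_j^r$ of bidder $i$. By $(*)$ she receives object $j$ against the base types. By Claim~\ref{cl:up} for bidder $j$, she is therefore not consistent with $\bar h$. Let $h_{ij}^r$ be the last history at which she is active. It precedes $\bar h$, and bidder $i$ moves there.

If bidder $j$ has type $v_j^{N+1}$ instead, the history $h_{ij}^r$ is still reached, by Claim~\ref{cl:up}, but object $j$ goes to bidder $j$. So the demand of $v_j^r$ at this move is risky, and by Lemma~\ref{lem:hist}(b) it is not in $F_i$ before the move. It is in $F_i$ afterward. It follows that $v_j^r$ acts differently from $v_i^0$ at $h_{ij}^r$, and that $F_i$ grows strictly there.

Consequently $h_{ij}^r$ takes at most $2^m$ values as $r$ varies. There are six ordered pairs $(i,j)$. By the choice of $N$, there are indices $r<r'<r''$ that give the same history $h_{ij}$ for each pair. Let $h=h_{ij}$ be the latest of the six, and let $l$ be the third bidder in $\{2,3,4\}$. The histories $h_{jl}$ and $h_{lj}$ strictly precede $h$, since different bidders move at them.

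\begin{claim}\label{cl:block}
Each of the bidders $j$ and $l$ has a type on the segment $[v_j^{r'},v_l^{r'}]$ that is active at $h$ and receives object $j$ or object $l$ at every profile that reaches $h$.
\end{claim}

\begin{proof}
By symmetry, consider bidder $j$. Let $I$ be her information set at $h_{jl}$, and let $p$ be the lowest payment in $M_I$. Put $w=2y_r$. This bounds the value of any allocation to the types $\zeta$, $v_j^0$ and $v_l^r$, and $y_{r'}>10w$.

The demand of $v_j^0$ at $I$ costs at most $p+w$. Type $v_l^r$ declines this demand, and receives object $l$ against the base types. So $M_I$ has an outcome that contains object $l$ and costs at most $p+2w$. The demand $c$ of $v_l^{r'}$ thus gives her at least $y_{r'}-p-2w$. Hence $c$ contains object $l$ and costs at most $p+3w$. Type $v_j^0$ declines $c$, so $c\in M_j(h)$, and her final outcome $a_j$ costs at most $p+4w$. Also $a_j\in M_j(h)$.

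At every point of the segment, one of $a_j$ and $c$ yields at least $y_{r'}/2-p-4w>w-p$. An outcome in $M_j(h)\subseteq M_I$ that contains neither object yields at most $w-p$, and so is never best. At $h$, type $v_j^{r'}$ is active and type $v_l^{r'}$ is not. The claim follows from Lemma~\ref{lem:hist}(d).
\end{proof}

Give bidders $j$ and $l$ the types in Claim~\ref{cl:block}. Give bidder $i$ the type $v_j^{r''}$, which is active at $h$. This profile reaches $h$, so bidders $j$ and $l$ between them take both objects $j$ and $l$. But by $(*)$, object $j$ goes to bidder $i$, a contradiction. \QED

\subsubsection{Proof of Theorem \ref{thm:public}}

Let $\gamma$ be a standard normal variable, with density $\varphi$. For a threshold $\tau$, write $p=\Pr(\gamma>\tau)$ and $q=p(1-p)$. We use two facts:
\begin{equation}\label{eq:normal}
 \varphi(\tau)^2/q\le 2/\pi
 \qquad\text{and}\qquad
 \varphi(\tau)\asymp q\sqrt{\log(1/q)},
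\end{equation}
where $\asymp$ means equality up to absolute constant factors. The second is the standard normal tail estimate. For the first, the square $[-|\tau|,|\tau|]^2$ lies in the disc of radius $\sqrt2|\tau|$. Comparing their Gaussian measures gives $(1-2p)^2\le1-e^{-\tau^2}$, that is, $q\ge e^{-\tau^2}/4$.

\paragraph{Lower bounds.}
Fix two alternatives $a$ and $b$, a threshold $\tau$, and a quota $r\in\{1,\dots,n\}$. Agents report simultaneously whether $\theta_{ia}-\theta_{ib}>\sqrt2\tau$. If at least $r$ say yes, then $a$ is chosen and everyone pays $\sqrt2\tau$. Otherwise $b$ is chosen and nobody pays. This mechanism is ascending. An agent is pivotal with probability $\beta=\binom{n-1}{r-1}p^{r-1}(1-p)^{n-r}$, and expected welfare is $\sqrt2\,n\beta\varphi(\tau)$. If $r=1$, no demands are contested. Where they are, \eqref{eq:vote} reads $(1-\eps)(1+\beta)\ge1$, or $\eps\le\beta/(1+\beta)$.

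Majority voting has $\tau=0$ and $r=\lceil n/2\rceil$. The usual bounds on binomial coefficients give $\beta\ge1/\sqrt{2n}$ and $\beta=\sqrt{2/(\pi n)}\,(1+O(1/n))$. This proves the second statement in (i).

For (ii), take $r=\max\{1,\lfloor k/16\rfloor\}$, and choose $\tau$ so that $p=r/n$. Then $\beta=\binom nr p^r(1-p)^{n-r}\ge1/\sqrt{8r}$. If $r>1$, then $\eps\le1/(4\sqrt r)\le\beta/(1+\beta)$. So the mechanism is twofold strategy-proof. By \eqref{eq:normal}, its welfare is at least a constant times $\sqrt{r\log(n/r)}$, and $k/32\le r\le k$.

\paragraph{Upper bounds.}
Fix a twofold strategy-proof mechanism, which is ascending by Theorem~\ref{thm:main}. Since $\Theta_i=\R^m$, every alternative on a menu is demanded by some type, at its lowest payment. We name demands and favorites by their alternatives. Let $L(h)$ be the set of profiles in which all types are active at $h$. It is a product set.

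\begin{claim}\label{cl:two}
If $|F_i(h)|\ge2$ for two different agents, then the chosen alternative is constant on $L(h)$.
\end{claim}

\begin{proof}
Assume that $L(h)$ is non-empty. Call the two agents $1$ and $2$, drop $h$ from the notation, and fix active types of the others. For $a\in K_i$ and $b\in F_i$, let $(a;b)$ be a type of agent $i$ who ranks $a$ first and $b$ second in $M_i$. She is active, and by Lemma~\ref{lem:hist}(b) she receives $a$ or $b$. We use Lemma~\ref{lem:hist}(c) repeatedly.

Suppose that $a_1\in K_1$ and $a_2\in K_2$ differ. Choose $b\in F_1\setminus\{a_2\}$ and $c\in F_2\setminus\{a_1\}$, and then $b'\in F_1\setminus\{b\}$ and $c'\in F_2\setminus\{c\}$. At the pair $((a_1;b),(a_2;c))$ the choice lies in $\{a_1,b\}\cap\{a_2,c\}$, so neither agent receives her favorite. At $((a_1;b'),(a_2;c))$ agent $1$ again does not, so the choice is $b'$. The first pair shows that $b=c$, so the second forces $b'=a_2$. Thus agent $2$ receives her favorite against $(a_1;b')$, and the choice at $((a_1;b'),(a_2;c'))$ is $a_2$. By symmetry it is also $a_1$, a contradiction.

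Hence $K_1=K_2=\{a\}$ for some $a$. Choose distinct $b\in F_1$ and $c\in F_2$. The choice at $((a;b),(a;c))$ is $a$. So it is $a$ when any active type of agent $1$ faces $(a;c)$, and therefore when she faces any active type of agent $2$.
\end{proof}

We now reveal information along the play in \emph{steps}, starting at the root. At a history $h$, stop if the chosen alternative is constant on $L(h)$. Otherwise consider the agent who moves. If her demand at this move is not risky, reveal it and stop. If it is risky, reveal her action and continue. Call what is revealed her \emph{answer}. By Lemma~\ref{lem:hist}(a), the information on arriving at $h$ is that the profile lies in $L(h)$. The chosen alternative is known when we stop.

Call an information set a \emph{ballot} if it is a vote and its menu contains only two alternatives. If $\alpha$ and $\alpha'$ are its two actions, then $F_\alpha\cap F_{\alpha'}=\emptyset$. So $F_i$ is empty before a ballot and non-empty after it. Thus all types of the agent are active on arriving at a ballot, and she meets at most one ballot in any play. At a ballot step, both alternatives on the menu are chosen somewhere on $L(h)$, and no others are. Since $L$ shrinks, all ballot steps in a play concern the same two alternatives.

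At any other step, call an answer \emph{ordinary} if it reveals an action that leaves $F_i$ unchanged, or leaves $|F_i|\le1$. Call the remaining answers at such a step \emph{exceptional}. At most one answer is ordinary. Indeed, if two actions $\alpha$ and $\alpha'$ are answers, then each of them enlarges $F_i$, because $K_{\alpha'}\subseteq F_\alpha\setminus F_{\alpha'}$ and $K_\alpha\subseteq F_{\alpha'}\setminus F_\alpha$. If both were ordinary, there would be exactly two demands, and the step would be a ballot. Moreover, a play has at most $m+2$ exceptional answers. At most one reveals a demand that is not risky. At most $m$ of the others come from the first agent to reach $|F_i|\ge2$, and by Claim~\ref{cl:two} we stop as soon as a second agent does.

Let $\Delta_t(a)$ be the change at step $t$ in the conditional expectation of $\sum_i\theta_{ia}$. Expected welfare equals $\E\sum_t\Delta_t(a^*)$, where $a^*$ is the chosen alternative. By independence, only the mover's conditional expectation changes at a step. Hence $|\Delta_t(a)|\le2Y$, where $Y$ is the largest value taken along the play by the conditional expectation of $\max_{i,a}|\theta_{ia}|$. Doob's $L^2$ inequality gives $\E Y=O(\sqrt{\log n})$.

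At a step that is not a ballot, $\Delta_t(a)$ has conditional mean zero and there is at most one ordinary answer. So, conditionally on the past,
\[
 \E|\Delta_t(a)|\le2\,\E\bigl[|\Delta_t(a)|\,\1\{\text{the answer is exceptional}\}\bigr].
\]
Summing over these steps and over $a$, their contribution to welfare is at most $4m(m+2)\E Y$.

A ballot between $a$ and $b$ reveals whether $\theta_{ia}-\theta_{ib}>\sqrt2\tau$, for some $\tau$. Let $\xi$ be the conditional expectation of $\theta_{ia}-\theta_{ib}$ given the answer. As $\theta_{ia}+\theta_{ib}$ is independent of the answer, $\Delta_t(a)=-\Delta_t(b)=\xi/2$. The variable $\xi$ has mean zero and variance $2\varphi(\tau)^2/q\le4/\pi$. By Jensen's inequality, its third absolute moment is at most $\E|\sqrt2\gamma|^3$.

Order each pair of alternatives in a fixed way. Let $S_j$ be the sum of $\xi$ over the first $j$ ballot steps, adding zeros after the last one. Then $S_0,\dots,S_n$ is a martingale, and
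\begin{equation}\label{eq:welfare}
 \text{expected welfare}\ \le\ \tfrac12\E|S_n|+O(\sqrt{\log n}).
\end{equation}

For (i) we use Lindeberg's replacement method. For $j\ge1$, the function $\psi_j(s)=\E|s+\sqrt{4j/\pi}\,\gamma|$ is convex, and its third derivative is uniformly $O(1/j)$. Expand both $\E\psi_j(s+\xi)$ and $\psi_{j+1}(s)=\E\psi_j(s+\sqrt{4/\pi}\,\gamma)$ to second order. The moment bounds on $\xi$ give $\E\psi_j(s+\xi)\le\psi_{j+1}(s)+O(1/j)$. Applying this from the last increment to the first,
\[
 \E|S_n|\le\E\psi_1(S_n)\le\psi_{n+1}(0)+O(\log n)=\frac{2\sqrt{2(n+1)}}{\pi}+O(\log n).
\]
Together with \eqref{eq:welfare}, this proves (i).

For (ii), consider a ballot $I$ between $a$ and $b$. Let $B_I$ indicate that the agent demands $a$, and put $p_I=\E B_I$ and $q_I=p_I(1-p_I)$. Let $\1_I$ indicate that the play reaches $I$, and put $w_I=\E\1_I$. Since $T_I$ contains all types, the event that $I$ is reached depends only on the other agents.

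Both demands are risky, so \eqref{eq:vote} implies $\mu_I(E_I(a))+\mu_I(E_I(b))-1\ge\eps$. Given $I$, alternative $a$ is chosen with probability at least $\mu_I(E_I(a))$ if $B_I=1$, and at most $1-\mu_I(E_I(b))$ if $B_I=0$. Therefore
\[
 \E\bigl[\1_I(B_I-p_I)\1\{a^*=a\}\bigr]\ \ge\ \eps w_Iq_I .
\]
Put $Z=\sum_I\1_I(B_I-p_I)$ and $\nu=\sum_Iw_Iq_I$, where the sums run over all ballots between $a$ and $b$. The terms of $Z$ are martingale increments along the play of the game, so $\E Z^2=\nu$. Hence $\eps\nu\le\E|Z|\le\sqrt\nu$, and $\nu\le\eps^{-2}$.

Now let the sums run over all ballots. We have $\sum_Iw_I\le n$, and so $\sum_Iw_Iq_I\le\min\{m^2\eps^{-2},n/4\}\le m^2k$. By \eqref{eq:normal} and the inequality $q\log(1/q)\le q\log(n/k)+k/n$,
\[
 \E S_n^2=O\Bigl(\sum_Iw_Iq_I\log(1/q_I)\Bigr)=O\bigl(k\log(n/k)\bigr).
\]
Finally, $\log n=O(k\log(n/k))$ for $1\le k\le n/2$. The upper bound in (ii) now follows from \eqref{eq:welfare}. \QED

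\end{document}
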